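\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\pol}[1]{\mathbb C_{#1}[x]}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\re}{Re}

\title{Characterization of Spurious Eigenvalues and Stability\\ for Tau Methods}
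\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Gegenbauer tau discretizations of parabolic eigenvalue problems $\cL u=\lambda\cM u$ of any even order, with smooth variable coefficients and separated boundary conditions. To each endpoint we attach an explicit determinant of Mittag--Leffler functions. We prove that, outside an arbitrarily thin sector around the negative axis, the discrete spectrum consists of approximations of the exact eigenvalues and of large eigenvalues given by the zeros of these two determinants. Unless a zero lies on the imaginary axis, this yields the exact number and the asymptotic location of the spurious eigenvalues, and a necessary and sufficient condition for stability. For the Orr--Sommerfeld equation with any smooth profile, the Chebyshev tau method has exactly one spurious eigenvalue per no-slip wall. For $\partial_tu=\cL u$, the Legendre tau method is always stable, and the Chebyshev tau method is stable for the usual boundary conditions. The ultraspherical method, in contrast, is unstable for every fourth-order problem with a free end and every sixth-order problem with a clamped end.
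\end{abstract}

\section{Introduction}

A spectral discretization of a stable problem can have large eigenvalues in the right half-plane that grow under refinement. These \emph{spurious eigenvalues} corrupt linear stability calculations and make the semi-discrete evolution blow up. The best-known example is Orszag's Chebyshev tau discretization of the Orr--Sommerfeld equation \cite{Orszag,GO}. This paper determines when they occur, how many there are, and where they lie, for the following problem: find $\lambda\in\C$ and $u\neq0$ such that
\begin{equation}\label{eq:evp}
\begin{cases}(\cL-\lambda\cM)u=0&\text{in }[-1,1],\\ \cB u=0,\end{cases}
\qquad
\cL=\sum_{k=0}^{K}\cL_k(x)\cD^k,\quad \cM=\sum_{k=0}^{2r}\cM_k(x)\cD^k .
\end{equation}
Here $\cD=d/dx$ and $K=2r+2d$, with integers $r\ge0$ and $d\ge1$. The coefficients belong to $C^\infty([-1,1];\C)$, and the equation $\cM\partial_tu=\cL u$ is parabolic in the sense that
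\begin{equation*}
\cM_{2r}>0\qquad\text{and}\qquad q:=(-1)^{d-1}\cL_K/\cM_{2r}>0\qquad\text{on }[-1,1].
\end{equation*}
The operator $\cB$ consists of $r+d$ conditions at each endpoint, in the normalized form
\begin{equation*}
\cB_j^\pm u=\cD^{k_j^\pm}u(\pm1)+\sum_{k<k_j^\pm}b^\pm_{jk}\cD^ku(\pm1),\qquad 0\le k_1^\pm<\dots<k_{r+d}^\pm\le K-1 .
\end{equation*}
When $r=0$ we assume nothing more, and we put $k_*=0$. When $r\ge1$ we require the limit $\lambda\to\infty$ to be a regular degeneration, in the spirit of \cite{VL}:
\begin{enumerate}[(H1)]
\item $k_*:=\max(k_r^+,k_r^-)<\min(k_{r+1}^+,k_{r+1}^-)$;
\item the only solution of $\cM y=0$ with $\cB_j^\pm y=0$ for $j\le r$ is $y=0$;
\item at each endpoint, $k^\pm_{r+1},\dots,k^\pm_{r+d}$ are distinct modulo $2d$.
\end{enumerate}
The main example with $r\ge1$ is the Orr--Sommerfeld problem for a smooth profile $V$, a real wavenumber $\kappa$ and a viscosity $\nu>0$:
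\begin{equation}\label{eq:OS}
\nu(\cD^2-\kappa^2)^2u-\ii\kappa\bigl[V(\cD^2-\kappa^2)-V''\bigr]u=\lambda(\cD^2-\kappa^2)u .
\end{equation}
Each wall is either \emph{no-slip}, $u=\cD u=0$, or \emph{slip}, $u=\cD^2u+b\,\cD u=0$. Here $r=d=1$, $q=\nu$, and (H1)--(H3) hold.

Fix $\gamma>-1/2$. Let $\pol n$ be the space of polynomials of degree at most $n$, and let $\Pi_n$ be the orthogonal projection onto it for the Gegenbauer weight $w_\gamma=(1-x^2)^{\gamma-1/2}$. The \emph{tau problem} of degree $N$ is: find $\lambda\in\C$ and $u\in\pol N$, $u\ne0$, such that
\begin{equation}\label{eq:tau}
\Pi_{N-K}(\cL-\lambda\cM)u=0,\qquad\cB u=0 .
\end{equation}
For constant coefficients, this says that the residual is a combination of the Gegenbauer polynomials of degrees $N-K+1,\dots,N$. The values $\gamma=0$ and $\gamma=1/2$ give the classical Chebyshev and Legendre tau methods, and $\gamma=K$ gives the ultraspherical method of Olver and Townsend \cite{OT}. For clamped ends, $k_j^\pm=j-1$, the values $\gamma=K/2$ and $\gamma=(K+1)/2$ give the Chebyshev and Legendre Galerkin methods.

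Most of what is rigorously known about the spectrum of \eqref{eq:tau} concerns two model problems, whose characteristic polynomials can be written down. For $\cD^2u=\lambda u$ with Dirichlet conditions, Charalambides and Waleffe \cite{CW1}, building on Gottlieb and Lustman \cite{GL}, proved that the $\tau$-eigenvalues are real and negative when $\gamma\le5/2$. For the same problem, Burns, Fontana, Lecoanet and Vasil \cite{BFLV} recently found the error of the low eigenvalues and expressed the largest one through a zero of a Mittag--Leffler function. That formula is our starting point. For $\cD^4u=\lambda\cD^2u$ with clamped ends, Dawkins, Dunbar and Douglass \cite{DDD} proved that positive eigenvalues occur when $\gamma<1/2$, and Charalambides and Waleffe \cite{CW2} proved that all eigenvalues are negative when $1/2<\gamma\le7/2$. The latter paper also reports, as a numerical observation, that exactly one spurious eigenvalue remains when one wall is made stress-free. Energy arguments treat particular schemes \cite{GO,CHQZ}, including a Galerkin method for \eqref{eq:OS} \cite{MKS}. For finite differences, normal mode analysis reduces stability to the zeros of a determinant attached to each boundary \cite{GKS}. We are not aware of an earlier criterion of this kind for tau methods.

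Section~\ref{sec:char} provides such a criterion for every problem \eqref{eq:evp} and every $\gamma$. We define a \emph{boundary determinant} and prove that it characterizes the large $\tau$-eigenvalues (Theorem~\ref{th:main}), counts the spurious ones (Corollary~\ref{cor:count}), and decides stability (Theorem~\ref{th:stability}). In Section~\ref{sec:analysis} we locate its zeros. We then apply the results to the Orr--Sommerfeld equation (Theorem~\ref{th:OS}), to the classical tau methods (Theorem~\ref{th:classical}), and to the ultraspherical method (Theorem~\ref{th:ultra}).

\section{Spectrum characterization: Boundary determinant}\label{sec:char}

Let $\Delta_N(\eps)$ be the determinant of the map $u\mapsto(\Pi_{N-K}(\cM-\eps\cL)u,\cB u)$ from $\pol N$ to $\pol{N-K}\times\C^K$. The finite $\tau$-eigenvalues are the zeros of the polynomial $\lambda^{N-K+1}\Delta_N(1/\lambda)$, and a zero of $\Delta_N$ at $\eps=0$ is an infinite $\tau$-eigenvalue. Zeros and eigenvalues are always counted with algebraic multiplicity.

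Let $E_{\mu,b}(\xi)=\sum_{p\ge0}\xi^p/\Gamma(\mu p+b)$ be the Mittag--Leffler function. For $a\in\mathbb R^d$, define
\begin{equation}\label{eq:W}
W_a(z):=\det\Bigl[E_{2d,\;a_j-i+1}\bigl((-1)^{d-1}z\bigr)\Bigr]_{i,j=1}^d .
\end{equation}
This is an entire function of order at most $1/(2d)$. The \emph{boundary determinants} of \eqref{eq:tau} are
\begin{equation}\label{eq:a}
W^\pm:=W_{a^\pm},\qquad\text{where}\qquad a_j^\pm:=\gamma+\tfrac12+k^\pm_{r+j}-2r,\quad j=1,\dots,d .
\end{equation}
They do not depend on the coefficients of $\cL$, $\cM$ or $\cB$. We also set
\[
\cW(\zeta):=W^+\bigl(q(1)\zeta\bigr)\,W^-\bigl(q(-1)\zeta\bigr).
\]

\begin{lemma}\label{lem:series}
With $\xi=(-1)^{d-1}z$,
\begin{equation}\label{eq:series}
W_a(z)=\sum_{p\in\mathbb N_0^d}\xi^{p_1+\dots+p_d}\,\frac{\prod_{i<j}\bigl(a_j-a_i+2d(p_j-p_i)\bigr)}{\prod_j\Gamma(a_j+2dp_j)} .
\end{equation}
In particular, $W^\pm\not\equiv0$, and $W^\pm(0)=0$ if and only if some $a_j^\pm$ is a nonpositive integer.
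\end{lemma}

\begin{proof}
Expand each column of \eqref{eq:W}. Since $\Gamma(x)/\Gamma(x-i+1)$ is a monic polynomial of degree $i-1$, we have $\det[1/\Gamma(x_j-i+1)]=\prod_{i<j}(x_j-x_i)/\prod_j\Gamma(x_j)$, which gives \eqref{eq:series}. For $a=a^\pm$ no numerator vanishes, by (H3), which is automatic when $r=0$. The lowest power of $\xi$ therefore comes from a single nonzero term, in which each $p_j$ is the least index with $1/\Gamma(a_j+2dp_j)\ne0$.
\end{proof}

\begin{theorem}[Tau spectrum]\label{th:main}
For every problem \eqref{eq:evp} as above and every $\gamma>-1/2$, the following hold.
\begin{enumerate}[(a)]
\item Let $U\subset\C$ be bounded and open, with no exact eigenvalue on $\partial U$. For large $N$, the set $U$ contains as many $\tau$-eigenvalues as exact eigenvalues.
\item For every $\theta<\pi$ there are $C,c>0$ such that the sector $|\arg\lambda|\le\theta$ contains no exact eigenvalue with $|\lambda|\ge C$, and no $\tau$-eigenvalue with $C\le|\lambda|\le cN^{4d}$.
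\item Let $U\subset\C$ be bounded and open, with no zero of $\cW$ on $\partial U$. For large $N$, the number of $\tau$-eigenvalues $\lambda\in\C\cup\{\infty\}$ with $(N^2/2)^{2d}/\lambda\in U$ equals the number of zeros of $\cW$ in $U$.
\end{enumerate}
\end{theorem}

By (b) and (c), the functions $W^\pm$ have finitely many zeros in each sector $|\arg z|\le\theta<\pi$. Splitting a half-plane into the three ranges of $|\lambda|$ in the theorem gives the following count.

\begin{corollary}[Spurious eigenvalues]\label{cor:count}
Suppose that $W^\pm$ have no zeros on the imaginary axis, and let $\omega\in\mathbb R$ not be the real part of an exact eigenvalue. For large $N$ all $\tau$-eigenvalues are finite, and those with $\re\lambda>\omega$ are exactly the following:
\begin{enumerate}[(a)]
\item one converging to each exact eigenvalue with $\re\lambda>\omega$;
\item one spurious eigenvalue for each zero $z$ of $W^+$ or of $W^-$ with $\re z>0$, namely
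\begin{equation}\label{eq:spurious}
\lambda=\frac{q(\pm1)}{z}\Bigl(\frac{N^2}{2}\Bigr)^{2d}\bigl(1+o(1)\bigr).
\end{equation}
\end{enumerate}
\end{corollary}

Next, consider the semi-discrete evolution
\begin{equation}\label{eq:evolution}
\Pi_{N-K}(\cM\partial_tu_N-\cL u_N)=0,\qquad u_N(t)\in\mathcal V_N:=\{u\in\pol N:\cB u=0\}.
\end{equation}
We call the method \emph{stable} if, for every $\omega$ larger than the real parts of all exact eigenvalues, there are $C$ and $p$ with the following property. For all large $N$, each initial value in $\mathcal V_N$ determines a unique solution of \eqref{eq:evolution}, and
\begin{equation}\label{eq:stable}
\|u_N(t)\|_{C^K}\le C\bigl(1+\min\{t^{-1},N^{4d}\}\bigr)^p\,e^{\omega t}\,\|u_N(0)\|_{C^p},\qquad t>0 .
\end{equation}
This bound is uniform in $N$ for each $t>0$, and it implies algebraic stability in the sense of \cite{GO}. We call the method \emph{strongly unstable} if, for some $c>0$ and all large $N$, there is a $\tau$-eigenvalue with $\re\lambda\ge cN^{4d}$.

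\begin{theorem}[Stability criterion]\label{th:stability}
\leavevmode
\begin{enumerate}[(a)]
\item If all zeros of $W^+$ and $W^-$ have negative real part, the method is stable. Moreover, let $u\in C^\infty([0,t_0]\times[-1,1])$ solve $\cM\partial_tu=\cL u$, $\cB u=0$. If $u_N(0)-u(0)$ decays faster than every power of $N$ in every $C^l$, then so does $u_N(t)-u(t)$, uniformly on $[0,t_0]$.
\item If $W^+$ or $W^-$ has a zero with positive real part, the method is strongly unstable.
\end{enumerate}
\end{theorem}

\begin{remark}[Two known cases]
For $\cD^2u=\lambda u$ with Dirichlet conditions, $W^\pm=E_{2,\gamma+1/2}$, and we recover the formula of \cite[Section~3.2]{BFLV}. For $\cD^4u=\lambda\cD^2u$ with clamped ends, $W^\pm=E_{2,\gamma-1/2}$. When $\gamma$ is close to $1/2$ this function has a zero near $1/2-\gamma$, so that $\lambda\approx N^4/(2-4\gamma)$. This agrees with the perturbation calculation in \cite[Section~3]{CW2}.
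\end{remark}

\subsection{The limit problem}\label{sec:limit}

With variable coefficients there is no explicit characteristic polynomial, and we argue by compactness. On suitably normalized Gegenbauer coefficients, integration in $x$ is a divided difference in a variable $\sigma$ proportional to $n^2$. The tau equations then converge to a constant-coefficient differential equation in $\sigma$ for each endpoint. The use of integration on coefficients goes back to Clenshaw \cite{Clenshaw}. Related continuum limits were used for Markov inequalities by Shampine \cite{Shampine} and by B\"ottcher and D\"orfler \cite{BD}.

We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of $N$, of the scale $h\in(0,1]$ introduced below, and of the unknown functions. Put $\alpha=\gamma-1/2$. Let $p_n$ be the orthonormal polynomials for $\langle f,g\rangle_\gamma=\int_{-1}^1 f\bar gw_\gamma\,dx$, with $p_n(1)>0$. Define
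\begin{equation}\label{eq:hat}
\hat f(n):=\frac{\langle f,p_n\rangle_\gamma}{2^\alpha\Gamma(\alpha+1)h^{\alpha+1}p_n(1)},\qquad
\sigma_n:=\frac h2n(n+2\gamma),\qquad
\partial c(n):=\frac{c(n+1)-c(n-1)}{\sigma_{n+1}-\sigma_{n-1}} .
\end{equation}
Let $m_n=(\sigma_{n+1}-\sigma_{n-1})/2=h(n+\gamma)$ for $n\ge1$, and $m_0=h$. The basic identity, proved in Appendix~\ref{app:gegenbauer}, is
\begin{equation}\label{eq:key}
\hat f(n)=-\partial\,\widehat{h\cD f}(n),\qquad n\ge1 .
\end{equation}
We use the inner product and norm
\[
(f,g):=\sum_{n\ge0}m_n\rho(\sigma_n)\hat f(n)\overline{\hat g(n)},\qquad\|f\|^2:=(f,f),\qquad\rho(\sigma):=(1+\delta\sigma)^{2\gamma+2},
\]
where $\delta\in(0,1]$. Different values of $\delta$ give equivalent norms, uniformly in $h$. The projections $\Pi_n$ are orthogonal for $(\cdot,\cdot)$.

Let $\cH$ be the Hilbert space obtained for $h=\delta=1$. Its squared norm is equivalent to $\sum(1+n)^{2\gamma+5}|\langle f,p_n\rangle_\gamma|^2$, so $C^l\subset\cH\subset C^0$ continuously for some $l$. We fix an integer $P\ge K$ so large that
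\begin{equation}\label{eq:P}
\|f\|+\sup_n|\hat f(n)|\lesssim h^{1-P}\|f\|_\cH,\qquad\|f\|_\cH\lesssim h^{1-P}\|f\| .
\end{equation}

We write $1/\lambda=\eps=\zeta h^{2d}$. A sequence of triples $(N,h,\zeta)$ is \emph{admissible} if $N\to\infty$, $h\to0$, $\zeta\to\zeta_0\in\C$, and one of the following holds:
\begin{enumerate}[(I)]
\item $h=2/N^2$, in which case we put $\sigma_*=1$;
\item $hN^2\to\infty$, $|\zeta|=1$ and $|\arg\zeta|\le\theta<\pi$, in which case we put $\sigma_*=\infty$.
\end{enumerate}
In both cases $\sigma_{N-K}\to\sigma_*$ and $N^{-2}\lesssim h$.

When $r\ge1$, a solution also has a slowly varying part, which we now split off. Let $\cJ f$ be the antiderivative of $f$ with $\langle\cJ f,1\rangle_\gamma=0$. Let $\mathfrak O$ be the set of finite sums of operators $f\mapsto\varphi f$ and $f\mapsto\varphi\cJ(\psi f)$ with smooth $\varphi,\psi$. Variation of constants gives a right inverse $\cT=\sum_i\varphi_i\cJ\psi_i$ of $\cM$, where $\varphi_1,\dots,\varphi_{2r}$ is a basis of $\ker\cM$. If $r=0$, we take $\cT=1/\cM_0$.

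Integrate by parts in $\cT\cL$ and discard the constants of integration, which contribute elements of $\ker\cM$. This gives an operator $\cQ$ with $\cM\cQ=\cL$ that is the sum of a differential operator and an operator $\sum_i\varphi_i\cJ\tilde\psi_i$. Composing $\cM$ with the second summand gives a differential operator of order less than $2r$, so the first summand has leading term $(-1)^{d-1}q\cD^{2d}$. Hence, for $0\le k\le2r$,
\begin{equation}\label{eq:TQ}
\cD^k\cT\in\mathfrak O,\qquad\cD^k\cQ=(-1)^{d-1}q\,\cD^{k+2d}+\sum_{j<k+2d}O_{kj}\cD^j,\quad O_{kj}\in\mathfrak O .
\end{equation}
For $u\in\pol N$, define
\begin{equation}\label{eq:split}
R:=(\cM-\eps\cL)u,\qquad y:=u-\eps\cQ u-\cT R,\qquad y_\eps:=\sum_{p=0}^{P-1}\eps^p\cQ^py,\qquad v:=u-\Pi_Ny_\eps .
\end{equation}
Then $y\in\ker\cM$, and $y$ and $v$ are linear in $u$ and polynomial in $\eps$. If $r=0$, then $y=0$ and $v=u$. With $v_k:=h^k\cD^kv$ and a fixed norm $|\cdot|$ on $\ker\cM$, we measure $u$ by
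\[
S(u):=\sum_{k=K-d}^K\|v_k\|+\sum_{k=0}^K\bigl(|\hat v_k(0)|+|\hat v_k(1)|\bigr)+h^{k_*}|y| .
\]
The function $\cD^kv-\cJ\cD^{k+1}v$ is a constant determined by $\hat v_k(0)$, and $\cJ$ is bounded by Lemma~\ref{lem:mult}. So there is a fixed $A$ such that, along admissible sequences,
\begin{equation}\label{eq:tempered}
\sum_{k=0}^K\bigl(\|\cD^kv\|_\cH+\|\cD^ku\|_\cH\bigr)\lesssim h^{-A}S(u).
\end{equation}

The limit problem at the endpoint $\pm1$ is
\begin{equation}\label{eq:ode}
F^{(2d)}=(-1)^{d-1}q(\pm1)\,\zeta_0\,F\ \text{ on }(0,\sigma_*),\qquad
\begin{cases}F(1)=\dots=F^{(d-1)}(1)=0&\text{in case (I)},\\F\in L^2(0,\infty)&\text{in case (II)}.\end{cases}
\end{equation}
Let $X^\pm(\zeta_0)$ be its space of solutions. The boundary conditions turn into the moments
\[
\cI_b(F):=\frac1{\Gamma(b)}\int_0^{\sigma_*}\sigma^{b-1}F(\sigma)\,d\sigma ,
\]
which are extended to all $b\in\C$ by analytic continuation.

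\begin{proposition}[Compactness]\label{prop:compact}
Along an admissible sequence, let $u\in\pol N$ satisfy $S(u)\lesssim1$ and $\|\Pi_{N-K}R\|_\cH\le h^P$. Then there are $y_0\in\ker\cM$ and $F^\pm\in X^\pm(\zeta_0)$ such that, along a subsequence:
\begin{enumerate}[(a)]
\item $h^{k_*}y\to y_0$, and $\frac12\bigl(\hat v_{K-i}(0)\pm\hat v_{K-i}(1)\bigr)\to(\mp1)^i(F^\pm)^{(i)}(0)$ for $0\le i\le K$;
\item $v_k(\pm1)\to(\pm1)^k\,\cI_{\alpha+1+k-K}(F^\pm)$ for $0\le k\le K$;
\item if $y_0=0$ and $F^+=F^-=0$, then $S(u)\to0$.
\end{enumerate}
\end{proposition}

Appendix~\ref{app:proof} contains the proof. Since $h^{k_*}\Pi_Ny_\eps\to y_0$ in $C^K$, part (b) and (H1) give
\begin{equation}\label{eq:bclimit}
\begin{aligned}
h^{k^\pm_{r+j}}\cB^\pm_{r+j}u&\to(\pm1)^{k_{r+j}^\pm}\,\cI_{a_j^\pm-2d}(F^\pm),&&1\le j\le d,\\
h^{k_*}\cB_j^\pm u&\to\cB_j^\pm y_0+(\text{a linear functional of }F^\pm),&&1\le j\le r .
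\end{aligned}
\end{equation}

\begin{lemma}\label{lem:moments}
The space $X^\pm(\zeta_0)$ has dimension $d$. Consider the map $F\mapsto(\cI_{a_j^\pm-2d}(F))_{j=1}^d$ on it. In case (I), its determinant is $W^\pm(q(\pm1)\zeta_0)$ in a basis that is entire in $\zeta_0$. In case (II), it is invertible.
\end{lemma}

\begin{proof}
Put $\xi=(-1)^{d-1}q(\pm1)\zeta_0$. In case (I), a basis is
\[
\Phi_i(\sigma)=\sum_{p\ge0}\xi^p\frac{(1-\sigma)^{2dp+2d-i}}{(2dp+2d-i)!},\qquad i=1,\dots,d .
\]
The beta integral gives $\cI_b((1-\sigma)^n/n!)=1/\Gamma(b+n+1)$, so $\cI_{a_j-2d}(\Phi_i)=E_{2d,a_j-i+1}(\xi)$.

In case (II), no root of $\mu^{2d}=\xi$ is imaginary, because $\zeta_0\notin(-\infty,0]$. The roots with positive real part are $\mu_l=\mu_0e^{\ii\pi l/d}$, $0\le l<d$, and the functions $e^{-\mu_l\sigma}$ form a basis. We have $\cI_{a_j-2d}(e^{-\mu_l\sigma})=\mu_l^{2d-a_j}$. After rescaling rows and columns, this is the Vandermonde matrix of the numbers $e^{\ii\pi(a_1-a_j)/d}$, which are distinct by (H3).
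\end{proof}

\subsection{Proofs of the main theorems}

\begin{proposition}[A priori estimate]\label{prop:apriori}
Let $\theta<\pi$, and let $Z\subset\C$ be a compact set containing no zero of $\cW$. There are $C,c>0$ such that
\begin{equation}\label{eq:apriori}
\|u\|_{C^K}\lesssim h^{-A-P}\bigl(\|\Pi_{N-K}(\cM-\eps\cL)u\|_\cH+|\cB u|\bigr),\qquad u\in\pol N,
\end{equation}
in each of the following situations:
\begin{enumerate}[(I)]
\item $N$ is large, $h=2/N^2$ and $\eps\in h^{2d}Z$;
\item $\eps=1/\lambda$ and $h=|\lambda|^{-1/(2d)}$, where $|\arg\lambda|\le\theta$ and $C\le|\lambda|\le cN^{4d}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:tempered}, it suffices to show that $S(u)\le h^{-P}(\|\Pi_{N-K}R\|_\cH+|\cB u|)$. Suppose that this fails for arbitrarily large $N$ in (I), or for arbitrarily large $C$ and $1/c$ in (II). We then obtain an admissible sequence with $S(u)=1$ and $\|\Pi_{N-K}R\|_\cH+|\cB u|\le h^P$. Apply Proposition~\ref{prop:compact}. The first line of \eqref{eq:bclimit} and Lemma~\ref{lem:moments} give $F^\pm=0$. The second line and (H2) give $y_0=0$. Hence $S(u)\to0$, a contradiction.
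\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(b) The claim about $\tau$-eigenvalues is contained in Proposition~\ref{prop:apriori}(II). If $u$ were an exact eigenfunction with $|\arg\lambda|\le\theta$ and $|\lambda|\ge C$, then $u$ would be smooth. Applying \eqref{eq:apriori} to $\Pi_Nu$ and letting $N\to\infty$ gives $u=0$.

(a) Write $u=\cJ^Kf+g$ with $f\in\cH$ and $g\in\pol{K-1}\simeq\C^K$. Define $\mathcal A(\lambda)(f,g)=((\cL-\lambda\cM)u,\cB u)$ on $\cH\times\C^K$. By Lemma~\ref{lem:mult}(b), $\cJ$ is compact on $\cH$, and $(-1)^{d-1}\mathcal A(\lambda)$ is a positive definite operator plus a compact one. So $\mathcal A(\lambda_0)$ is invertible whenever $\lambda_0$ is not an exact eigenvalue, and such points exist by (b). Moreover, $\mathcal A(\lambda)=\mathcal A(\lambda_0)-(\lambda-\lambda_0)\mathcal K$ with $\mathcal K$ compact.

The tau problem is the compression $\mathcal A_N(\lambda)$ of $\mathcal A(\lambda)$ by the orthogonal projection $\mathcal P_N=\Pi_{N-K}\oplus I$. The compressions of an invertible operator that is positive definite modulo compact operators have uniformly bounded inverses for large $N$, and these inverses converge strongly \cite[Chapter~13]{Kress}. Therefore $\mathcal A_N(\lambda_0)^{-1}\mathcal P_N\mathcal K\to\mathcal A(\lambda_0)^{-1}\mathcal K$ in norm. The nonzero eigenvalues of these compact operators are the numbers $1/(\lambda-\lambda_0)$, where $\lambda$ is a $\tau$-eigenvalue or an exact eigenvalue, respectively. They converge with their algebraic multiplicities \cite[Section~IV.3.5]{Kato}.

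(c) Take $h=2/N^2$ and fix $\zeta_1\in\C$. A solution of \eqref{eq:ode} is determined by $F(0),\dots,F^{(2d-1)}(0)$. For each sign, choose $d$ of these derivatives that are coordinates on $X^\pm(\zeta_1)$. They remain coordinates on $X^\pm(\zeta)$ for $\zeta$ in a closed disc $D$ centered at $\zeta_1$. Let $\ell(u)\in\C^K$ consist of the $2r$ coordinates of $h^{k_*}y$ and the $2d$ quantities $\frac12(\hat v_{K-i}(0)\pm\hat v_{K-i}(1))$ with the chosen indices $i$. This is linear in $u$ and polynomial in $\zeta$.

For large $N$ and $\zeta\in D$, we have $S(u)\lesssim|\ell(u)|$ whenever $\Pi_{N-K}R=0$. Otherwise, a sequence with $S(u)=1$ and $\ell(u)\to0$ would contradict Proposition~\ref{prop:compact}(a) and (c). The square system $u\mapsto(\Pi_{N-K}R,\ell(u))$ is therefore invertible, and its determinant $\Delta^\ell_N(\zeta)$ has no zeros in $D$. Let $u^1,\dots,u^K$ be the solutions of $\Pi_{N-K}R=0$ for which $\ell(u^i)$ is the $i$-th unit vector. Then
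\begin{equation}\label{eq:ratio}
\Delta_N(\zeta h^{2d})=\Delta_N^\ell(\zeta)\,\det\bigl[\cB u^1\ \cdots\ \cB u^K\bigr].
\end{equation}
Scale the rows of the last matrix as in \eqref{eq:bclimit}. Along any sequence $\zeta\to\zeta_0$ in $D$, Proposition~\ref{prop:compact} applies to each $u^i$, and the limit $(y_0,F^+,F^-)$ is determined by $\ell(u^i)$. Hence the scaled matrix converges uniformly on $D$. Its limit is block triangular. One diagonal block is $[\cB_j^\pm\varphi_i]_{j\le r}$, which is invertible by (H2). Up to signs, the other two are the maps of Lemma~\ref{lem:moments} in the chosen coordinates. The limit of the determinant is thus $\cW(\zeta)$ times a zero-free holomorphic function. Since $\cW\not\equiv0$ and $\zeta_1$ is arbitrary, (c) follows from \eqref{eq:ratio} and Hurwitz's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stability}]
Part (b) follows from Theorem~\ref{th:main}(c).

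For (a), recall that every closed sector avoiding the negative axis contains finitely many exact eigenvalues and finitely many zeros of $\cW$. We can therefore choose $\pi/2<\theta<\theta'<\pi$ such that there is no exact eigenvalue with $|\arg(\lambda-\omega)|\le\theta$ and no zero of $\cW$ with $|\arg\zeta|\le\theta'$. Also $\cW(0)\ne0$. For suitable $C_1$ and $p'$, and large $N$, we then have
\begin{equation}\label{eq:resolvent}
\|u\|_{C^K}\lesssim(1+|\lambda|)^{p'}\|\Pi_{N-K}(\lambda\cM-\cL)u\|_\cH,\qquad u\in\mathcal V_N,
\end{equation}
whenever $|\arg(\lambda-\omega)|\le\theta$ or $|\lambda|\ge C_1N^{4d}$. For bounded $\lambda$, this is the uniform invertibility of $\mathcal A_N(\lambda)$. For $C\le|\lambda|\le cN^{4d}$ and for $|\lambda|\ge cN^{4d}$, it is Proposition~\ref{prop:apriori}, since $h^{-1}\lesssim|\lambda|^{1/(2d)}$ in both ranges.

By \eqref{eq:apriori} with $\eps=0$, the map $\Pi_{N-K}\cM\colon\mathcal V_N\to\pol{N-K}$ is invertible, and its inverse is bounded by a power of $N$. So \eqref{eq:evolution} has the unique solution
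\[
u_N(t)=\frac1{2\pi\ii}\oint e^{\lambda t}\bigl(\Pi_{N-K}(\lambda\cM-\cL)|_{\mathcal V_N}\bigr)^{-1}\Pi_{N-K}\cM u_N(0)\,d\lambda .
\]
The contour is the boundary of $\{|\lambda|\le C_1N^{4d},\ |\arg(\lambda-\omega)|\ge\theta\}$. On it, $\re\lambda\le\omega-|\cos\theta|\,|\lambda-\omega|$, so \eqref{eq:resolvent} gives \eqref{eq:stable}.

Finally, let $u$ be a smooth solution. Correct $\Pi_Nu$ by a Hermite interpolation polynomial of degree less than $2K$ to obtain $\tilde u_N(t)\in\mathcal V_N$. Then $\tilde u_N-u$ and its derivatives decay faster than every power of $N$. The difference $u_N-\tilde u_N$ solves \eqref{eq:evolution} with an initial value and a forcing that decay in the same way. Duhamel's formula, \eqref{eq:stable} and Markov's inequality lose only fixed powers of $N$, which proves the convergence statement.
\end{proof}

\section{Analysis of the boundary determinant}\label{sec:analysis}

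\subsection{Location of the zeros}

Throughout this subsection the $a_j$ are distinct, $\xi=(-1)^{d-1}z$, and $\vartheta=\sigma\,d/d\sigma$. By the proof of Lemma~\ref{lem:moments}, $W_a(z)=0$ if and only if there is an entire function $F\ne0$ with
\begin{equation}\label{eq:bvp}
F^{(2d)}=\xi F,\qquad F(1)=\dots=F^{(d-1)}(1)=0,\qquad\cI_{a_j-2d}(F)=0\quad(1\le j\le d).
\end{equation}
If $F=\sum F_n\sigma^n$, then $\cI_b(F)=\Gamma(b)^{-1}\sum F_n/(n+b)$. In particular, $\cI_{-l}(F)=(-1)^lF^{(l)}(0)$ for $l\in\mathbb N_0$. We also use the identity $\sigma^{2d}(d/d\sigma)^{2d}=\prod_{l=0}^{2d-1}(\vartheta-l)$.

\begin{proposition}[Real zeros]\label{prop:real}
If all $a_j$ belong to $\{1,\dots,2d\}$, then all zeros of $W_a$ are real and negative.
\end{proposition}

\begin{proof}
We use the oscillation argument of Gantmacher and Krein \cite{GK}. The last conditions in \eqref{eq:bvp} say that $F^{(l)}(0)=0$ for $l\in I:=\{2d-a_j\}$. Let $I'=\{0,\dots,2d-1\}\setminus I$. For any smooth $F$ satisfying the $2d$ boundary conditions, $\prod_{l\in I'}(\vartheta-l)F=O(\sigma^{2d})$ at $0$. Integrating the factors $\vartheta-l$ from $0$ for $l\in I$, and from $1$ for $l\in I'$, we get
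\[
F=(-1)^d\,\mathcal G F^{(2d)},\qquad\mathcal G=\prod_{l\in I'}V_l\,\prod_{l\in I}U_l\;\sigma^{2d},
\]
where $U_lg=\sigma^l\int_0^\sigma s^{-l-1}g\,ds$ and $V_lg=\sigma^l\int_\sigma^1s^{-l-1}g\,ds$. The kernels of $U_l$ and $V_l$ are totally nonnegative, meaning that all their minors are nonnegative. By the composition formula \cite{Karlin}, so is the kernel $G$ of $\mathcal G$. Up to sign, $G$ is a Green's function of $(d/d\sigma)^{2d}$, so it is continuous on $[0,1]^2$. The nonzero eigenvalues of $\mathcal G$ are therefore limits of eigenvalues of the totally nonnegative matrices $[G(i/n,j/n)/n]$, and such matrices have only nonnegative eigenvalues \cite{GK}. Since \eqref{eq:bvp} gives $F=-z\mathcal GF$, we conclude that $z<0$.
\end{proof}

For noninteger $a_j$ the conditions in \eqref{eq:bvp} are nonlocal, and we use the Mellin transform instead.

\begin{proposition}[Zeros in the left half-plane]\label{prop:mellin}
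Let $0<c<\min_ja_j$, and suppose that
\begin{equation}\label{eq:symbol}
\Theta(s):=\frac{\prod_{j=1}^d(a_j-c+\ii s)(2d+c-a_j+\ii s)}{\prod_{l=0}^{2d-1}(c+l+\ii s)}
\end{equation}
has positive real part for all real $s\ne0$. Then all zeros of $W_a$ have negative real part.
\end{proposition}

\begin{proof}
Let $F$ solve \eqref{eq:bvp}, and put $b_j=a_j-2d$. We first construct an entire function $U=\sum U_n\sigma^n$ with $\prod_j(\vartheta+b_j)U=F$ that vanishes to order $2d$ at $\sigma=1$. Set $U_n=F_n/\prod_j(n+b_j)$ whenever the denominator is nonzero. If $n=-b_j$, then $F_n=0$ and $U_n$ is free. We claim that the free coefficients can be chosen so that
\begin{equation}\label{eq:Uone}
\Bigl[\prod_{i\ne j}(\vartheta+b_i)U\Bigr](1)=0,\qquad j=1,\dots,d .
\end{equation}
If $-b_j\notin\mathbb N_0$, the left-hand side is $\sum F_n/(n+b_j)=0$. If $-b_j\in\mathbb N_0$, it involves only one free coefficient, $U_{-b_j}$, and does so with a nonzero factor. This proves the claim. The operators in \eqref{eq:Uone} span the polynomials in $\vartheta$ of degree less than $d$, so $U$ vanishes to order $d$ at $1$. Since $F$ does too, $U$ vanishes to order $2d$.

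Put $\phi=U^{(2d)}\ne0$. The equation $F^{(2d)}=\xi F$ becomes $\prod_j(\vartheta+a_j)\phi=\xi\prod_j(\vartheta+a_j-2d)U$. Since $a_j>0$, this means that on $[0,1]$
\[
\phi=\xi\,\mathcal CU,\qquad\mathcal C:=\prod_j\bigl(1-2d(\vartheta+a_j)^{-1}\bigr),\qquad(\vartheta+a_j)^{-1}g:=\sigma^{-a_j}\int_0^\sigma s^{a_j-1}g\,ds .
\]
Extend $U$ and $\phi$ by zero to $\sigma>1$. The identity $\sigma^{2d}\phi=\prod_l(\vartheta-l)U$ then holds on $(0,\infty)$. The Mellin transform $\tilde g(s)=\int_0^\infty g\,\sigma^{c+\ii s-1}d\sigma$ turns $\vartheta$ into multiplication by $-(c+\ii s)$, and $\mathcal C$ is bounded on $L^2(\sigma^{2c-1}d\sigma)$ because $c<a_j$. Plancherel's theorem gives
\begin{align*}
0<\int_0^1|\phi|^2\sigma^{2d+2c-1}d\sigma&=\xi\int_0^\infty\mathcal CU\;\overline{\sigma^{2d}\phi}\;\sigma^{2c-1}d\sigma\\
&=-\frac z{2\pi}\int_{\mathbb R}\Theta(s)\,\frac{\prod_l|c+l+\ii s|^2}{\prod_j|a_j-c+\ii s|^2}\,|\tilde U(s)|^2\,ds .
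\end{align*}
The last integral has positive real part, so $\re z<0$.
\end{proof}

Call a set $I\subset\{0,\dots,2d-1\}$ \emph{balanced} if it contains exactly one element of each pair $\{l,2d-1-l\}$. For $r=0$, the orders of the usual boundary conditions are balanced: clamped $\{0,\dots,d-1\}$, free $\{d,\dots,2d-1\}$, hinged (all even orders) and sliding (all odd orders).

\begin{corollary}\label{cor:balanced}
Let $I\subset\{0,\dots,2d-1\}$ have $d$ elements, let $-1<\beta\le1$, and let $\{a_j\}=I+1+\beta$. If $I$ is balanced or $d\le2$, then all zeros of $W_a$ have negative real part.
\end{corollary}

\begin{proof}
With $c=(1+\beta)/2$, the factors $a_j-c+\ii s$ cancel in \eqref{eq:symbol}, leaving
\[
\Theta(s)=\prod_{l\in2d-1-I}\Bigl(l+\frac{1-\beta}2+\ii s\Bigr)\Big/\prod_{l\notin I}\Bigl(l+\frac{1+\beta}2+\ii s\Bigr).
\]
If $I$ is balanced, both products run over the same set. Then $|\arg\Theta(s)|$ is the total angle under which the intervals of length $|\beta|$ centered at $l+1/2$, $l\notin I$, are seen from $-\ii s$. These intervals lie in $[0,2d]$ and do not overlap, so the angle is less than $\pi/2$.

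For $d\le2$, the only unbalanced sets are $\{0,3\}$ and $\{1,2\}$. Pair the smaller index in the numerator with the smaller one in the denominator, and likewise the larger indices. The arguments of the two resulting quotients have modulus less than $\pi/2$, and their product is nonpositive. So again $\re\Theta>0$.
\end{proof}

\begin{proposition}[The case $d=1$]\label{prop:d1}
If $0<a\le6$, all zeros of $E_{2,a}$ have negative real part. If $-1<a<0$, then $E_{2,a}$ has one simple positive zero, and all its other zeros are negative.
\end{proposition}

\begin{proof}
For $0<a\le3$ the zeros are known to be real and negative. This also follows from Theorem~\ref{th:main}(c), since the $\tau$-eigenvalues of $\cD^2$ with Dirichlet conditions are negative for $-1/2<\gamma\le5/2$ \cite{CW1}.

For $3<a\le6$, take $c=a-1$ in \eqref{eq:symbol} and put $b=\sqrt{a(a-1)}$. Then $\re\Theta(s)$ has the sign of
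\[
(s^2-b)^2+s^2\bigl(4a-2-(b-1)^2\bigr).
\]
This is positive, because $(b-1)^2<(a-3/2)^2<4a-2$.

For $-1<a<0$, we use $E_{2,a}=aE_{2,a+1}+2zE_{2,a+1}'$. The function $E_{2,a+1}$ has order $1/2$, so it is a constant times an infinite product $\prod_j(1+z/x_j)$, with $x_j>0$ by the first case. A zero of $E_{2,a}$ other than the $-x_j$ solves $2\sum_jz/(z+x_j)=-a$. The imaginary part of the sum has the sign of $\operatorname{Im}z$, so $z$ is real. On $[0,\infty)$ the sum increases from $0$ to $\infty$ with positive derivative, which gives exactly one zero there, and it is simple and positive.
\end{proof}

\begin{proposition}[Zeros in the right half-plane]\label{prop:unstable}
Let all $a_j$ be positive, and write $(x)_n=x(x+1)\cdots(x+n-1)$.
\begin{enumerate}[(a)]
\item $W_a$ has a zero with positive real part if the following number is negative:
\begin{equation}\label{eq:trace}
\frac{W_a'(0)}{W_a(0)}=(-1)^{d-1}\sum_{j=1}^d\frac1{(a_j)_{2d}}\prod_{i\ne j}\Bigl(1+\frac{2d}{a_j-a_i}\Bigr).
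\end{equation}
\item If the differences $a_j-a_1$ are fixed and $a_1$ is large enough, $W_a$ has a zero with positive real part.
\end{enumerate}
\end{proposition}

\begin{proof}
Formula \eqref{eq:trace} follows from \eqref{eq:series}. Since $W_a$ has order less than one, $W_a(z)=W_a(0)\prod_n(1-z/z_n)$, and \eqref{eq:trace} equals $-\sum1/z_n$. This proves (a).

For (b), let $f(z)=W_a(a_1^{2d}z)/W_a(0)=\prod_n(1+w_nz)$ and $x_j=a_j-a_1$. By \eqref{eq:series}, as $a_1\to\infty$ the Taylor coefficients of $f$ converge to those of
\[
\det\Bigl[\sum_{p\ge0}\xi^p(x_j+2dp)^{i-1}\Bigr]\Big/\det\bigl[x_j^{i-1}\bigr]=(1-\xi)^{-d}.
\]
In particular, $\sum w_n$ and $\sum w_n^2$ stay bounded. Suppose that all $\re w_n\ge0$ along a sequence $a_1\to\infty$. Then $\sum|w_n|^2\le2(\sum\re w_n)^2-\re\sum w_n^2$ is bounded too. Since $|1+w|\le\exp(\re w+|w|^2/2)$, the functions $f$ are locally uniformly bounded in $\C$. A subsequence converges to an entire function, which cannot have the Taylor series of $(1-\xi)^{-d}$.
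\end{proof}

\subsection{The standard methods}

We now insert \eqref{eq:a} into these results. Each stability statement below is proved by verifying the hypothesis of Theorem~\ref{th:stability}(a). It therefore also gives convergence for smooth solutions and, by Corollary~\ref{cor:count}, the absence of spurious eigenvalues.

\begin{theorem}[Orr--Sommerfeld equation]\label{th:OS}
Consider \eqref{eq:OS} with any smooth $V$, any $\kappa\in\mathbb R$ and any $\nu>0$.
\begin{enumerate}[(a)]
\item If $-1/2<\gamma<1/2$, then for large $N$ the number of spurious eigenvalues equals the number of no-slip walls. Each is asymptotic to $N^4/(4\nu z_\gamma)$, where $z_\gamma$ is the positive zero of $E_{2,\gamma-1/2}$.
\item If $1/2<\gamma\le11/2$, the method is stable. With two no-slip walls, this holds for $1/2<\gamma\le13/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The boundary determinant is $E_{2,\gamma-1/2}$ at a no-slip wall and $E_{2,\gamma+1/2}$ at a slip wall. Apply Proposition~\ref{prop:d1}, Corollary~\ref{cor:count} and Theorem~\ref{th:stability}.
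\end{proof}

For the Chebyshev tau method, $\sqrt\pi\,E_{2,-1/2}(z)=-\frac12+2z+\frac8{15}z^2+\cdots$, so $z_0\approx0.235$. The two spurious eigenvalues of Orszag's discretization thus grow like $1.06\,N^4/\nu$, whatever the profile. Part (a) also proves, for large $N$, the observation of \cite{CW2} on mixed walls.

\begin{theorem}[Classical methods]\label{th:classical}
The method is stable in each of the following cases.
\begin{enumerate}[(a)]
\item $r=0$, and $\gamma-1/2$ is an integer between $0$ and $K-1-\max(k_d^+,k_d^-)$. In particular, the Legendre tau method is stable for every order and all separated boundary conditions.
\item $r=0$, $-1/2<\gamma\le3/2$, and either $K\le4$ or the orders at both ends are balanced. This includes the Chebyshev tau method.
\item $r\ge0$, both ends are clamped, and $(K-1)/2<\gamma\le(K+3)/2$. This includes the Chebyshev and Legendre Galerkin methods.
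\end{enumerate}
\end{theorem}

\begin{proof}
In (a), $a_j^\pm\in\{1,\dots,2d\}$, and Proposition~\ref{prop:real} applies. In (b), use Corollary~\ref{cor:balanced} with $I=\{k_j^\pm\}$ and $\beta=\gamma-1/2$. In (c), use it with $I=\{d,\dots,2d-1\}$ and $\beta=\gamma-(K+1)/2$.
\end{proof}

\begin{theorem}[Ultraspherical method and large $\gamma$]\label{th:ultra}
\leavevmode
\begin{enumerate}[(a)]
\item Let $r=0$ and $\gamma=K$. The method is stable if $K=2$, or if $K=4$ and both ends are clamped.
\item Let $r=0$ and $\gamma=K$. The method is strongly unstable if $K=4$ and one end has orders $\{2,3\}$ or $\{1,3\}$, or if $K=6$ and one end is clamped.
\item For every problem \eqref{eq:evp}, the method is strongly unstable for all sufficiently large $\gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) For $K=2$ we have $a^\pm\in\{5/2,7/2\}$, and Proposition~\ref{prop:d1} applies. For $K=4$ with clamped ends, $a^\pm=(9/2,11/2)$. With $c=2$ in \eqref{eq:symbol}, $\re\Theta(s)$ has the sign of
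\[
\re\prod_{l=0}^3\bigl(l+\tfrac12+\ii s\bigr)(l+2-\ii s)=s^8+\tfrac{39}2s^6+\tfrac{1809}{16}s^4+\tfrac{5473}{16}s^2+\tfrac{1575}2>0 .
\]

(b) For $a=(x,x+1)$, $a=(x,x+2)$ and $a=(x,x+1,x+2)$, the number \eqref{eq:trace} equals, respectively,
\[
\frac{2(6-x)}{(x)_5},\qquad\frac{2(5-x)(x+2)}{(x)_6},\qquad\frac{3(x^2-29x+140)}{(x)_8}.
\]
The three cases in the statement have $x=13/2$, $x=11/2$ and $x=13/2$, and each value is negative. Apply Proposition~\ref{prop:unstable}(a).

(c) This follows from Proposition~\ref{prop:unstable}(b).
\end{proof}

Part (b) covers $\partial_tu=-\cD^4u$ with the boundary conditions of a cantilever beam. It also covers every linearization of the Cahn--Hilliard equation with $\cD u=\cD^3u=0$ at the ends. In both cases the problem is discretized as a single fourth-order equation, since a reduction to a lower-order system is a different scheme.

\section{Conclusions}

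For scalar parabolic problems on an interval, the spurious eigenvalues of a Gegenbauer tau method are produced by the two endpoints separately, and each endpoint is described by the explicit function \eqref{eq:W}. When this function has no zeros on the imaginary axis, the number of spurious eigenvalues and the stability of the method depend only on $\gamma$ and on the orders of the operators and boundary conditions (Corollary~\ref{cor:count} and Theorem~\ref{th:stability}). This settles the stability side of the choice of $\tau$-polynomials within the Gegenbauer family, up to that borderline case, for the variable-coefficient and higher-order problems proposed in \cite{BFLV}. No standard choice among $\gamma=0$ and $\gamma=K$ is safe for all problems. The first fails for the Orr--Sommerfeld equation and succeeds for the free beam, while the second does the opposite.

The criterion does not decide stability when the rightmost zeros lie on the imaginary axis, as for the Legendre tau method at a no-slip wall, where $W^\pm(0)=0$. All results concern a fixed problem as $N\to\infty$, and the compactness argument does not say how large $N$ must be. We also leave open the Chebyshev tau method with unbalanced conditions when $K\ge6$, as well as collocation methods, systems and operators of odd order.

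\appendix

\section{Properties of Gegenbauer coefficients}\label{app:gegenbauer}

We use the following standard facts \cite[Chapter~18]{DLMF}. We have $p_n(-x)=(-1)^np_n(x)$ and $\|p_n\|_{C^0}\lesssim(1+n)^{\max(\gamma,0)}$. For $n\ge1$,
\begin{equation}\label{eq:standard}
p_n(1)^2=\frac{(n+\gamma)\Gamma(n+2\gamma)}{4^\alpha\Gamma(\alpha+1)^2\,n!},\qquad
\cD\Bigl[w_\gamma\Bigl(\frac{p_{n+1}}{p_{n+1}(1)}-\frac{p_{n-1}}{p_{n-1}(1)}\Bigr)\Bigr]=2(n+\gamma)\,w_\gamma\frac{p_n}{p_n(1)} .
\end{equation}
In particular, $p_n(1)$ is comparable to $(1+n)^\gamma$. For smooth $f$, the error $f-\Pi_Nf$ decays faster than every power of $N$ in every $C^l$.

\begin{itemize}
\item \textbf{Integration.} The bracket in \eqref{eq:standard} vanishes at $\pm1$. Multiplying the second identity by $f$ and integrating by parts gives \eqref{eq:key}. Equivalently,
\begin{equation}\label{eq:J}
\widehat{\cJ f}(n)=\frac{\hat f(n-1)-\hat f(n+1)}{2(n+\gamma)},\qquad n\ge1 .
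\end{equation}

\item \textbf{Summation by parts.} If $b$ or $c$ has finite support and $n_0\ge1$, then
\begin{equation}\label{eq:sbp}
\sum_{n\ge n_0}m_n(b\,\partial c+c\,\partial b)(n)=-\tfrac12\bigl(b(n_0)c(n_0-1)+b(n_0-1)c(n_0)\bigr).
\end{equation}

\item \textbf{Leibniz rule.} We have $\sigma_{n+j}-\sigma_{n-j}=2jm_n$ for $n\ge j\ge1$. By induction, $\partial^jc(n)/j!$ is the divided difference of $c$ at the nodes $\sigma_{n-j},\sigma_{n-j+2},\dots,\sigma_{n+j}$. If $c(n)=\chi(\sigma_n)$ with $\chi$ smooth and real, then $\partial^jc(n)$ is therefore a value of $\chi^{(j)}$ on $[\sigma_{n-j},\sigma_{n+j}]$. The product rule for divided differences reads
\begin{equation}\label{eq:leibniz}
\partial^j(bc)(n)=\sum_{i=0}^j\binom ji\,\partial^ib(n-j+i)\;\partial^{j-i}c(n+i).
\end{equation}

\item \textbf{Evaluation at $\pm1$.} Put
\[
Y_b(\sigma):=\frac{\sigma^b}{\Gamma(b+1)},\qquad e_b(n):=\frac{(h/2)^b}{\Gamma(b+1)}\,\frac{\Gamma(n+\gamma+b+\frac12)}{\Gamma(n+\gamma-b+\frac12)} .
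\]
For large $n$, the functional equation of $\Gamma$ and Stirling's formula give
\begin{equation}\label{eq:e}
\partial e_b=e_{b-1},\qquad e_b(n)=Y_b(\sigma_n)\bigl(1+O(1/n)\bigr).
\end{equation}
By \eqref{eq:hat} and \eqref{eq:standard}, every polynomial $f$ satisfies
\begin{equation}\label{eq:eval}
f(\pm1)=\sum_{n\ge0}(\pm1)^nm_ne_\alpha(n)\hat f(n),
\end{equation}
provided that $e_\alpha(0)$ is redefined as a suitable constant times $h^\alpha$. For all $n$, we have $m_ne_\alpha(n)\lesssim h^{\alpha+1}(1+n)^{2\alpha+1}$.
\end{itemize}

Let $\Lambda$ be the operator that multiplies $\hat f(n)$ by $1+n$.

\begin{lemma}\label{lem:mult}
Let $\varphi$ be smooth. The following hold with constants independent of $h,\delta\in(0,1]$.
\begin{enumerate}[(a)]
\item $\widehat{\varphi f}(n)=\sum_l\varphi_{nl}\hat f(l)$, where $|\varphi_{nl}|\lesssim(1+|n-l|)^{-B}$ for every $B$, and $\sum_l(\pm1)^l\varphi_{nl}=(\pm1)^n\varphi(\pm1)$.
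\item $\|\varphi f\|\lesssim\|f\|$ and $\|\cJ f\|\lesssim\|\Lambda^{-1}f\|$. If $\varphi>0$, there is an operator $\varphi^\sharp$, self-adjoint for $(\cdot,\cdot)$, such that $\min\varphi\le\varphi^\sharp\le\max\varphi$ and $\|\varphi f-\varphi^\sharp f\|\lesssim\|\Lambda^{-1}f\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\varphi_{nl}=\langle\varphi p_l,p_n\rangle_\gamma\,p_l(1)/p_n(1)$. The inner product does not change if a polynomial of degree less than $|n-l|$ is subtracted from $\varphi$, so it decays faster than every power of $|n-l|$. The ratio $p_l(1)/p_n(1)$ is bounded by a multiple of $(1+|n-l|)^{|\gamma|}$. The sums in (a) are obtained by evaluating the expansion of $\varphi p_n$ at $\pm1$.

The bound on $\cJ$ follows from \eqref{eq:J}. The norm $\|f\|$ is the $L^2(w_\gamma)$ norm of $\Omega f$, where $\Omega p_n=\Omega_np_n$ and $\Omega_n^2$ is proportional to $m_n\rho(\sigma_n)/p_n(1)^2$. Uniformly in $h$ and $\delta$, we have $|\log(\Omega_{n+1}/\Omega_n)|\lesssim1/(1+n)$. Hence $|\Omega_n/\Omega_l-1|\lesssim(1+|n-l|)^{B_0}/(1+l)$ for a fixed $B_0$. By Schur's test, $(\Omega\varphi\Omega^{-1}-\varphi)\Lambda$ is uniformly bounded on $L^2(w_\gamma)$. The remaining claims follow with $\varphi^\sharp=\Omega^{-1}\varphi\,\Omega$.
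\end{proof}

\section{Proof of Proposition~\ref{prop:compact}}\label{app:proof}

\paragraph{Notation.}
All limits are taken along the admissible sequence, and we pass to subsequences freely. A sequence of functions $f$ is \emph{tempered} if $\sup_n|\hat f(n)|\lesssim h^{-B}$ for some $B$. A tempered sequence is \emph{locally $O(h^b)$} if $\sup_{\sigma_n\le\sigma}|\hat f(n)|=O(h^b)$ for every $\sigma<\sigma_*$. We define \emph{locally $o(1)$} in the same way.

Operators in $\mathfrak O$ preserve these three properties. This follows from \eqref{eq:J} and Lemma~\ref{lem:mult}(a), because $\sigma_n\le\sigma<\sigma'<\sigma_l$ implies $l-n\gtrsim h^{-1/2}$ for fixed $\sigma$ and $\sigma'$.

By \eqref{eq:P} and \eqref{eq:tempered}, $R$ and $v_0,\dots,v_K$ are tempered. Since $\sigma_{N-K}\to\sigma_*$ and $\|\Pi_{N-K}R\|_\cH\le h^P$, the residual $R$ is locally $O(h)$. By \eqref{eq:key},
\begin{equation}\label{eq:diff}
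\hat v_k(n+1)-\hat v_k(n-1)=-(\sigma_{n+1}-\sigma_{n-1})\,\hat v_{k-1}(n),\qquad n\ge1,\quad 1\le k\le K .
\end{equation}

\paragraph{Step 1: The equation for $v$.}
From \eqref{eq:split} and $(1-\eps\cQ)y_\eps=y-\eps^P\cQ^Py$, we get
\begin{equation}\label{eq:v}
(1-\eps\cQ)v=\cT R+\eta,\qquad\eta:=\eps^P\cQ^Py+(1-\eps\cQ)(1-\Pi_N)y_\eps .
\end{equation}
We have $|\eps|\lesssim h^2$, $N^{-2}\lesssim h$ and $|y|\lesssim h^{-K}$, and $y$ lies in a fixed finite-dimensional space of smooth functions. Hence $\|\eta\|_{C^l}\lesssim h^P$ for every $l$. Apply $h^k\cD^k$ to \eqref{eq:v} and use \eqref{eq:TQ}. For $0\le k\le2r$, this gives
\begin{equation}\label{eq:vk}
v_k=(-1)^{d-1}\zeta q\,v_{k+2d}+\zeta\sum_{j<k+2d}h^{k+2d-j}O_{kj}v_j+\bigl(\text{locally }O(h)\bigr).
\end{equation}

\paragraph{Step 2: Local bounds.}
For $K-d<k\le K$, the bound $\|v_{k-1}\|\lesssim1$, \eqref{eq:diff} and the Cauchy--Schwarz inequality give
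\begin{equation}\label{eq:holder}
|\hat v_k(n)-\hat v_k(l)|\lesssim|\sigma_n-\sigma_l|^{1/2}\qquad\text{if }n\equiv l\pmod2 .
\end{equation}
The values $\hat v_k(0)$ and $\hat v_k(1)$ are bounded for all $k\le K$. In particular, $v_K$ is locally $O(1)$.

Suppose that $v_0,\dots,v_K$ are all locally $O(h^{-b})$ for an integer $b\ge1$. This is true for some $b$, because they are tempered. By \eqref{eq:vk} with $k=2r$, the function $v_{2r}$ is locally $O(h^{1-b})$. Summing \eqref{eq:diff} upwards from the indices $0$ and $1$ gives the same for $v_{2r+1},\dots,v_{K-1}$. Then \eqref{eq:vk} with $k=2r-1,\dots,0$ gives it for the remaining functions. By iteration, $v_0,\dots,v_K$ are locally $O(1)$.

\paragraph{Step 3: Passage to the limit.}
We may assume that $h^{k_*}y\to y_0$. Let $k\ge1$. By \eqref{eq:diff} and Step 2, the restrictions of $\hat v_k$ to even and to odd $n$ are uniformly Lipschitz as functions of $\sigma_n$ on compact subsets of $[0,\sigma_*)$. The mesh size there is $O(h^{1/2})$. By the Arzel\`a--Ascoli theorem, there are continuous functions $F_k^\pm$ such that
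\begin{equation}\label{eq:profile}
\hat v_k(n)=F_k^+(\sigma_n)+(-1)^nF_k^-(\sigma_n)+o(1),
\end{equation}
uniformly for $\sigma_n$ in compact subsets of $[0,\sigma_*)$. By Lemma~\ref{lem:mult}(a), $qv_k$ satisfies \eqref{eq:profile} with $q(\pm1)F_k^\pm$ in place of $F_k^\pm$. Hence \eqref{eq:vk} shows that \eqref{eq:profile} also holds for $k=0$, and that
\[
F_{2r}^\pm=(-1)^{d-1}q(\pm1)\zeta_0F_K^\pm .
\]
Summing \eqref{eq:diff} over each parity class and passing to the limit gives $F_{k-1}^\pm=\mp(F_k^\pm)'$. So $F^\pm:=F_K^\pm$ solves the differential equation in \eqref{eq:ode}, and $F^\pm_{K-i}=(\mp1)^i(F^\pm)^{(i)}$.

In case (I), $\hat v_k(n)=0$ for $n>N$, so \eqref{eq:holder} gives $F_k^\pm(1)=0$ for $K-d<k\le K$. In case (II), the bound $\|v_K\|\lesssim1$ gives $F^\pm\in L^2(0,\infty)$. Thus $F^\pm\in X^\pm(\zeta_0)$, and \eqref{eq:profile} at $n=0,1$ proves (a).

\paragraph{Step 4: Boundary values.}
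Let $\chi$ be smooth and real, equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$. Put $j=K-k$. Split the sum \eqref{eq:eval} using $\chi$ and $1-\chi$. In the second part, write $\hat v_k=(-\partial)^j\hat v_K$ and sum by parts, which produces no boundary terms:
\begin{equation}\label{eq:twosums}
v_k(1)=\sum_nm_n\chi(\sigma_n)e_\alpha(n)\hat v_k(n)+\sum_nm_n\hat v_K(n)\,\partial^j\bigl[(1-\chi)e_\alpha\bigr](n).
\end{equation}
In the first sum, the terms with $\sigma_n\le\sigma$ contribute $O((\sigma+h)^{\alpha+1})$, which is small for small $\sigma$. In the second sum, \eqref{eq:leibniz} and \eqref{eq:e} show that $\partial^j[(1-\chi)e_\alpha]$ is $O(\sigma_n^\alpha)$ and converges locally uniformly to $((1-\chi)Y_\alpha)^{(j)}$. The terms with $\sigma_n>\sigma$ contribute at most a constant times
\[
\|v_K\|\Bigl(\sum_{\sigma<\sigma_n\le\sigma_N}m_n\frac{\sigma_n^{2\alpha}}{\rho(\sigma_n)}\Bigr)^{1/2}.
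\]
Since $\sigma^{2\alpha}/\rho(\sigma)=O(\sigma^{-3})$, the upper limit of this quantity tends to $0$ as $\sigma\to\sigma_*$.

What remains of \eqref{eq:twosums} consists of Riemann sums over compact intervals, in which the alternating part of \eqref{eq:profile} contributes $o(1)$. Therefore
\[
v_k(1)\to\int_0^{\sigma_*}\chi\,Y_\alpha\,(-1)^j(F^+)^{(j)}\,d\sigma+\int_0^{\sigma_*}F^+\bigl((1-\chi)Y_\alpha\bigr)^{(j)}\,d\sigma .
\]
For fixed $F^+$, the right-hand side is analytic in the exponent $\alpha$ for $\re\alpha>-1$. For $\re\alpha>j$, integration by parts shows that it equals $\cI_{\alpha+1-j}(F^+)$, so it does for all $\alpha>-1$. At $x=-1$, the same argument applies to $(-1)^n\hat v_k(n)$. This exchanges $F^+$ and $F^-$ and produces the factor $(-1)^j=(-1)^k$, which proves (b).

\paragraph{Step 5: The energy estimate.}
Assume that $y_0=0$ and $F^\pm=0$. By \eqref{eq:profile}, all $v_k$ are locally $o(1)$. It remains to prove that
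\[
E:=\max_{K-d\le k\le K}\|v_k\|\to0 .
\]
It is enough to do so for one value of $\delta$. In this step the constants in $\lesssim$ and $O(\cdot)$ are independent of $\delta$, while $o(1)$ refers to fixed $\delta$.

For $K-d\le k\le K$, the norm $\|v_k\|$ is bounded and $\hat v_k(n)\to0$ for each fixed $n$. Hence $\|\Lambda^{-1}v_k\|\to0$. For $k<K-d$, the function $h^{K-d}\cD^kv$ differs from $\cJ(h^{K-d}\cD^{k+1}v)$ by a constant whose norm tends to zero. Lemma~\ref{lem:mult}(b) and descending induction give $\|h^{K-d}\cD^kv\|\to0$ for all $k<K-d$. Put $g_i=h^{2r+i}\cD^i\cM v$ for $0\le i\le d$. These functions are locally $o(1)$, and
\begin{equation}\label{eq:principal}
\|h^K\cL v-\cL_Kv_K\|\to0,\qquad\|g_d-\cM_{2r}v_{K-d}\|\to0 .
\end{equation}

Applying $h^{2r}\cM$ to \eqref{eq:v} gives $g_0-\zeta h^K\cL v=h^{2r}(R+\cM\eta)$. As in the classical energy analysis of tau methods \cite{GO,CHQZ}, we test with the highest derivative. Since $v_K\in\pol{N-K}$, we have $(R,v_K)=(\Pi_{N-K}R,v_K)\to0$, and so
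\begin{equation}\label{eq:tested}
(g_0,v_K)-\zeta(\cL_Kv_K,v_K)\to0 .
\end{equation}
Now use $\hat g_i=-\partial\hat g_{i+1}$ and apply \eqref{eq:sbp} $d$ times with $n_0=d$. By \eqref{eq:leibniz}, the boundary terms are bounded combinations of products of values $\hat g_i(n)$ and $\hat v_k(n)$ with bounded $n$. They tend to zero, as do the terms with $n<d$. Hence
\[
(g_0,v_K)=\sum_{n\ge d}m_n\,\hat g_d(n)\,\overline{\partial^d(\rho\,\hat v_K)(n)}+o(1).
\]
We have $|\rho^{(i)}|\lesssim\delta\rho$ for $i\ge1$, and $\rho(\sigma_{n+i})/\rho(\sigma_n)=1+O(1/n)$ for bounded $i$. So \eqref{eq:leibniz} gives
\[
\partial^d(\rho\,\hat v_K)(n)=(-1)^d\rho(\sigma_n)\hat v_{K-d}(n)\bigl(1+O(1/n)\bigr)+O\Bigl(\delta\rho(\sigma_n)\sum_{i=1}^d|\hat v_{K-d+i}(n+i)|\Bigr).
\]
With \eqref{eq:principal}, this yields $(g_0,v_K)=(-1)^d(\cM_{2r}v_{K-d},v_{K-d})+O(\delta E^2)+o(1)$. Insert this into \eqref{eq:tested}, and use $-\cL_K=(-1)^dq\cM_{2r}$ and Lemma~\ref{lem:mult}(b). We obtain
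\[
|A_1+\zeta A_2|\lesssim\delta E^2+o(1),\qquad A_1:=(\cM_{2r}^\sharp v_{K-d},v_{K-d}),\quad A_2:=\bigl((q\cM_{2r})^\sharp v_K,v_K\bigr).
\]
Here $A_1$ and $A_2$ are real and comparable to $\|v_{K-d}\|^2$ and $\|v_K\|^2$. In case (II), $|A_1+\zeta A_2|\ge\cos(\theta/2)(A_1+A_2)$. In case (I), $\hat v_K$ is uniformly bounded by \eqref{eq:holder}, is locally $o(1)$, and is supported where $\sigma_n\le1+o(1)$, so $\|v_K\|\to0$. In both cases,
\begin{equation}\label{eq:ends}
\|v_{K-d}\|^2+\|v_K\|^2\lesssim\delta E^2+o(1).
\end{equation}

For $K-d<k<K$, one summation by parts gives
\[
\|v_k\|^2=\sum_{n\ge1}m_n\hat v_{k+1}(n)\,\overline{\partial(\rho\,\hat v_k)(n)}+o(1)\lesssim E\,\|v_{k-1}\|+\delta E^2+o(1).
\]
Starting from \eqref{eq:ends} and increasing $k$, we find $\limsup E\lesssim\delta^{2^{-d}}\limsup E$. The upper limit is finite, so it is zero once $\delta$ is small enough. This proves (c). \qed

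\end{document}
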